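\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conical K\"ahler-Ricci flow from an arbitrary current]{The twisted conical K\"ahler-Ricci flow from an arbitrary positive closed current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conical K\"ahler-Ricci flow, Lelong number, complete K\"ahler metric}
\subjclass[2020]{53E30, 35K96, 32U25}

\begin{abstract}
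We run the twisted conical K\"ahler-Ricci flow along a simple normal crossing divisor from an arbitrary positive closed current. We determine its existence time, show that the solution with minimal singularities is unique and is a conical K\"ahler metric on an explicit Zariski open set, and compute all its Lelong numbers. When the twisting form is semipositive, in particular for the untwisted flow, this metric is complete at every positive time. This removes the assumption of zero Lelong numbers from a theorem of Liu-Zhang-Zhang, and proves for such twists a corrected form of the completeness conjecture of Di Nezza-Guedj-Lu.
\end{abstract}

\maketitle

\section{Introduction}

The K\"ahler-Ricci flow of Cao \cite{Cao} exists as long as the evolving class is K\"ahler \cite{TZ}, and Song-Tian \cite{ST} showed that it smooths certain singular initial metrics. Guedj-Zeriahi \cite{GZ} constructed a maximal flow from a positive closed current, which is smooth at once if the Lelong numbers vanish. Di Nezza-Lu \cite{DL} proved uniqueness in that case, and smoothness off an analytic set for positive Lelong numbers under an integrability assumption. The conical flow was developed in \cite{CW,LZ,Wang,Shen}, among other works. Liu-Zhang-Zhang \cite{LZZ} proved its existence and uniqueness along a smooth divisor when the initial current has zero Lelong numbers.

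Less is known about positive Lelong numbers, even without cone singularities. For the flow in a fixed class, Di Nezza-Guedj-Lu \cite{DGL1,DGL2} found the time at which the solution becomes smooth. They conjectured that the local Arnold multiplicities decrease at unit speed, and that the metric is complete on the set where these multiplicities have already vanished. They proved this in dimension one, where it is related to the work of Giesen and Topping \cite{GT,Top}, and they proved completeness for some analytic singularities in higher dimension. Qin \cite{Qin} disproved the decay formula, and computed the multiplicities for short time for a class of divisorial data. In this paper we treat arbitrary initial currents.

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $D=\sum D_i$ be a simple normal crossing divisor, possibly empty, and let $\gamma_i\in(0,1)$. Let $\eta$ be a smooth closed real $(1,1)$-form and $\hat\omega=\omega+dd^c\vp_0$ any positive closed current, where $dd^c=\sqrt{-1}\partial\bar\partial$. We study the flow
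\begin{equation}\label{CK}
\frac{\partial\omega(t)}{\partial t}=-\Ric(\omega(t))+\sum_i(1-\gamma_i)[D_i]+\eta,\qquad \omega(0)=\hat\omega .
\end{equation}
Fix a smooth volume form $dV$ and defining sections $s_i$ of $D_i$ with Hermitian metrics, and normalize by $[D_i]=\Theta_i+dd^c\log|s_i|^2$. Put
\[
\xi=-\Ric(dV)+\sum_i(1-\gamma_i)\Theta_i+\eta,\qquad \theta_t=\omega+t\xi,\qquad \mu=\frac{dV}{\prod_i|s_i|^{2(1-\gamma_i)}} .
\]
With $\omega(t)=\theta_t+dd^c\vp_t$, the flow becomes
\begin{equation}\label{CC}
(\theta_t+dd^c\vp_t)^n=e^{\dot\vp_t}\mu,\qquad \vp_t|_{t=0}=\vp_0 .
\end{equation}
Let $T_{\max}=\sup\{t:[\theta_t]\text{ is K\"ahler}\}$. For $0<t<T_{\max}$, let $\cB_t$ be the set of $u\in\PSH(X,\theta_t)$ such that
\[
\theta_t+dd^cu\ \text{ is a K\"ahler current,}\qquad e^{(u-\vp_0)/t}\in L^p(\mu)\ \text{ for some }p>1 .
\]
Writing $\nu(u,x)$ for the Lelong number and $\sup\emptyset=0$, we define
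\begin{gather*}
T^*=\sup\{t:\cB_t\ne\emptyset\},\qquad \lambda=\inf\{t>0:e^{-\vp_0/t}\in L^1(\mu)\},\\
\Omega_t=\{x\in X:\nu(u,x)=0\text{ for some }u\in\cB_t\}.
\end{gather*}

\begin{thm}\label{A}
Let $\hat\omega\in[\omega]$ be any positive closed current.
\begin{enumerate}
\item Equation \eqref{CC} has a unique solution $\vp$ with minimal singularities on $[0,T^*)$, in the sense of Definition \ref{def}. For $0<t<T^*$, the set $\Omega_t$ is nonempty and Zariski open, and $\omega(t)$ is a conical K\"ahler metric on $\Omega_t$. There is no solution, and no subsolution, with initial value $\vp_0$ on a longer interval $[0,T')\subset[0,T_{\max})$.
\item If $\lambda<T_{\max}$, then $T^*=T_{\max}$, and $\Omega_t=X$ if and only if $t>\lambda$. Moreover $x\notin\Omega_t$ if and only if $\nu(\vp_s,x)>0$ for all $s\in(0,t)$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\hat\omega$ has zero Lelong numbers, then $\lambda=0$, and minimal singularities simply means that the potentials are bounded, locally uniformly in $t>0$. For smooth $D$ we thus recover the existence and uniqueness in \cite[Theorem 1.1]{LZZ}. In general some such condition is needed for uniqueness. On a Riemann surface, for example, one can keep an atom fixed and evolve a smooth positive remainder.
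\end{rem}

Let $F=\{z_1=0\}$ be a prime divisor on a smooth modification of $X$. Denote by $\nu_F(u)$ the generic Lelong number along $F$ of the pull-back of $u$, with $\nu_F(\log|z_1|^2)=1$. Denote by $A(F)>0$ the log discrepancy, so that $\mu$ has density comparable to $|z_1|^{2(A(F)-1)}$ near a general point of $F$.

\begin{thm}\label{B}
For every $t\in(0,T^*)$ and every such $F$,
\[
\nu_F(\vp_t)=\min\big\{\nu_F(u):\ u\in\PSH(X,\theta_t),\ \ \nu_{F'}(u)\ge\nu_{F'}(\vp_0)-tA(F')\ \text{ for all }F'\big\}.
\]
\end{thm}

\begin{rem}
These numbers determine the Lelong numbers and Arnold multiplicities of $\vp_t$ at all points. Suppose, for instance, that $D=\emptyset$ and that $\hat\omega$ is the sum of a simple normal crossing divisor $\sum a_iE_i$ and a positive current with zero Lelong numbers. Put $N_t=\sum\max(a_i-t,0)E_i$. Since $A(F')\ge\sum\operatorname{ord}_{F'}E_i$, the constraint says that $\theta_t+dd^cu\ge[N_t]$. So $\omega(t)$ has the Lelong numbers of $[N_t]$ plus a current with minimal singularities in $[\theta_t]-[N_t]$. This extends the formula of \cite{Qin} to all times and removes its semipositivity assumption.
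\end{rem}

\begin{thm}\label{C}
Let $0<t<T^*$. The metric $\omega(t)$ is complete on $\Omega_t$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\eta\ge0$;
\item[(b)] $\hat\omega\ge\delta_0\omega$ and $t\le c_0\delta_0$, where $c_0>0$ depends only on $X,\omega,D,\gamma_i,\eta$.
\end{enumerate}
If $\eta\ge0$ and $D=\emptyset$, then $\vp$ is the only solution with initial value $\vp_0$ which is complete on its regular set at every positive time.
\end{thm}

\begin{rem}
Case (a) includes the K\"ahler-Ricci flow and the conical K\"ahler-Ricci flow on every compact K\"ahler manifold. The flow of \cite{DGL2} has $D=\emptyset$ and $\eta=\Ric(dV)$. By the examples of \cite{Qin}, the open set proposed in \cite{DGL2} can be too large, and $\Omega_t$ replaces it. We do not prove completeness for general $\eta$ outside case (b), and we do not know whether it holds.
\end{rem}

We use the smooth approximation of \cite{LZ,Wang,LZZ}, together with a weighted form of the subsolutions of \cite{GZ,DL}. For completeness no model metric is available at the boundary of $\Omega_t$. Instead we prove a Harnack inequality on time slices of the flow (Proposition \ref{harnack}), which requires no curvature bound except a lower bound on the twisted scalar curvature. Applied to a flow in a slightly smaller class, it produces an element of $\cB_t$ that is bounded near any given point at finite distance.

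Section \ref{pre} contains definitions and known results. We prove existence in Section \ref{ex}, uniqueness in Section \ref{un}, Theorem \ref{B} in Section \ref{le} and Theorem \ref{C} in Section \ref{co}.

\section{Preliminaries}\label{pre}

In this section we recall the results that we need, define solutions, and set up the approximation. Along a flow $\omega'(t)$, traces and norms without a subscript refer to $\omega'(t)$, and we write $\Delta=\tr dd^c$ and $\Box=\partial_t-\Delta$. For $\ve\in(0,1]$ put $\mu_\ve=dV/\prod(\ve^2+|s_i|^2)^{1-\gamma_i}$.

\begin{thm}[{Demailly \cite[Proposition 3.7]{Dem}}]\label{dem}
Let $u\in\PSH(X,\theta)$. There are quasi-psh functions $u_m\ge u$ with $\theta+dd^cu_m\ge-\delta_m\omega$, $\delta_m\to0$, which are smooth where they are finite. Locally $u_m=\frac1m\log\sum|f_l|^2+O(1)$, where the $f_l$ generate the ideal of germs $f$ with $|f|^2e^{-mu}$ integrable.
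\end{thm}

Thus $e^{m(u_m-u)}\in L^1(dV)$. Since $\mu/dV\in L^q(dV)$ for some $q>1$, the function $e^{u_m-u}$ lies in any given $L^p(\mu)$ for large $m$. By Skoda's theorem, $u_m$ is finite wherever $\nu(u,\cdot)=0$. We also use that every proper analytic set $E$ carries a quasi-psh function $\rho_E\le0$ which is smooth off $E$ and tends to $-\infty$ along $E$.

\begin{thm}[Yau \cite{Yau}, Ko{\l}odziej \cite{Kol}]\label{kol}
Let $c>0$, $p>1$, and let $f\ge0$ be smooth with $\|f\|_{L^p(\mu)}\le M$. There are a smooth $w\in\PSH(X,c\omega)$ with $\sup w=0$ and a constant $a>0$ such that $(c\omega+dd^cw)^n=a(1+f)\mu_\ve$. Moreover $|w|+|\log a|\le C(c,p,M)$, independently of $\ve$.
\end{thm}

\begin{thm}[Campana-Guenancia-P\u aun \cite{CGP}, Guenancia-P\u aun \cite{GP}]\label{gp}
There are smooth functions $\chi_\ve,\Psi_\ve$, bounded uniformly in $\ve$, and a constant $C$ with the following properties. The functions $\chi_\ve$ converge locally smoothly off $D$ to $\chi_0$, and $\omega_\gamma=\omega+dd^c\chi_0$ has cone angle $2\pi\gamma_i$ along $D_i$. The metrics $\omega_\ve=\omega+dd^c\chi_\ve$ satisfy $\frac12\omega\le\omega_\ve\le C\omega_\gamma$, and $F_\ve=\log(\mu_\ve/\omega_\ve^n)$ satisfies $|F_\ve|\le C$. The form $\beta_\ve=C\omega_\ve+dd^c\Psi_\ve$ is nonnegative, $dd^cF_\ve\ge-\beta_\ve$, and every K\"ahler metric $\omega'$ satisfies
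\[
\Delta_{\omega'}\big(\log\tr_{\omega_\ve}\omega'+\Psi_\ve\big)\ge\frac{\Delta_{\omega_\ve}\log(\omega'^n/\omega_\ve^n)}{\tr_{\omega_\ve}\omega'}-C\tr_{\omega'}\omega_\ve .
\]
\end{thm}

A \emph{conical K\"ahler metric} on an open set is a positive closed current with locally bounded potentials which is smooth off $D$ and locally uniformly equivalent to $\omega_\gamma$.

\begin{defi}\label{def}
A \emph{subsolution} on $[s,s')\subset[0,T_{\max})$ is a family $v_t\in\PSH(X,\theta_t)$, continuous in $t$ for the $L^1$ topology, with the following property. Each $t_0\in(s,s')$ has a neighborhood $I$ and a proper analytic set $E\supset D$ such that, on $I\times(X\setminus E)$, $v$ is smooth and $(\theta_t+dd^cv_t)^n\ge e^{\dot v_t}\mu$. It is a \emph{solution} if equality holds. The \emph{regular set} of a solution is the largest open subset of spacetime on which it is smooth and solves the equation.

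A solution on $[0,s')$ with $v_0=\vp_0$ has \emph{minimal singularities} if, for all $t_0\in(0,s')$ and $u\in\cB_{t_0}$, there is $C$ such that $v_t\ge u-C$ for $t$ near $t_0$.
\end{defi}

By Hartogs' lemma, subsolutions are jointly upper semicontinuous. Replacing $dV$ by $e^fdV$ adds $t\,dd^cf$ to $\theta_t$ and $-tf$ to all potentials at time $t$, and changes none of our statements. So on any compact subinterval of $[0,T_{\max})$ we may assume that the forms $\theta_t$ are K\"ahler.

Put $\cA_0=\{\vp_0\}$, and $\cA_t=\{u\in\PSH(X,\theta_t):e^{(u-\vp_0)/t}\in L^1(\mu)\}$ for $t>0$.

\begin{lem}\label{conv}
\textup{(1)} The set $\cB_t$ is stable under maxima, and each $u\in\cB_t$ belongs to $\cB_s$ for $s$ near $t$. If $u\in\cB_t$, $u'\in\cA_{t'}$ and $0<a\le1$, then $au+(1-a)u'\in\cB_{at+(1-a)t'}$.

\textup{(2)} For $0<t<T^*$, the set $Z_t=X\setminus\Omega_t$ is a proper analytic set. There is $\rho\in\cB_t$, $\rho\le-1$, which is smooth on $\Omega_t$ and tends to $-\infty$ along $Z_t$.
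\end{lem}

\begin{proof}
Part (1) follows from H\"older's inequality. With $u'=\vp_0$, it gives $\cB_t\neq\emptyset$ for $0<t<T^*$. If $u\in\cB_t$, then $u_m\in\cB_t$ for large $m$, again by H\"older's inequality. Hence $Z_t$ is the intersection of the analytic sets $\{u_m=-\infty\}$ so obtained, and by compactness finitely many of them suffice. The maximum of the corresponding functions lies in $\cB_t$ and is locally bounded on $\Omega_t$. Applying Theorem \ref{dem} to it and subtracting a constant gives $\rho$.
\end{proof}

Choose smooth strictly $\omega$-psh functions $\vp^j\searrow\vp_0$ \cite{Dem,BK}. By \cite{TZ,GZ}, the equation
\begin{equation}\label{TC}
(\theta_t+dd^c\vp^{j,\ve}_t)^n=e^{\dot\vp_t^{j,\ve}}\mu_\ve,\qquad\vp^{j,\ve}_0=\vp^j,
\end{equation}
has a smooth solution on $[0,T_{\max})$. By the maximum principle it decreases as $j\nearrow\infty$ and as $\ve\searrow0$. We define $\vp_t=\inf_{j,\ve}\vp_t^{j,\ve}$, which is $\theta_t$-psh or identically $-\infty$.

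The metrics in \eqref{TC} solve $\partial_t\omega'=-\Ric(\omega')+\alpha_\ve$, where
\begin{equation}\label{alpha}
\alpha_\ve=\eta+\sum(1-\gamma_i)\big(\Theta_i+dd^c\log(\ve^2+|s_i|^2)\big)\ge\eta-Ck_\ve\omega,\qquad k_\ve=\sum\frac{\ve^2}{\ve^2+|s_i|^2}.
\end{equation}
Any smooth solution of this flow satisfies $\partial_t\omega'=\xi+dd^c\log(\omega'^n/\mu_\ve)$. Also $\tr_{\omega_\ve}\beta_\ve\le(\tr_{\omega_\ve}\omega')(\tr\beta_\ve)$ and $(\tr_{\omega_\ve}\omega')(\tr\omega_\ve)\ge1$. Theorem \ref{gp} therefore gives
\begin{equation}\label{AY}
\Box\big(\log\tr_{\omega_\ve}\omega'+2\Psi_\ve\big)\le C\tr\omega_\ve .
\end{equation}

\section{Existence}\label{ex}

In this section we prove Theorem \ref{A}, except for uniqueness. Constants denoted by $C$ are independent of $j$ and $\ve$. The concavity in the first lemma is well known; see \cite{GLZ,DGL1}.

\begin{lem}\label{basic}
Let $\delta\ge0$, and let $\omega'=\theta_t-\delta\omega+dd^cu_t>0$ be smooth with $\omega'^n=e^{\dot u}\mu_\ve$ on $[s,s']$. Then
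\[
\ddot u\le\frac n{t-s},\qquad\int_Xe^{(u_t-u_s)/(t-s)}\,d\mu_\ve\le\max_{s\le r\le t}\int_X(\theta_r-\delta\omega)^n .
\]
\end{lem}

\begin{proof}
We have $\ddot u=\tr\partial_t\omega'$ and $\Box\ddot u=-|\partial_t\omega'|^2\le-\ddot u^2/n$. The first bound follows from the maximum principle. For the second, integrate Jensen's inequality $e^{(u_t-u_s)/(t-s)}\le\frac1{t-s}\int_s^te^{\dot u_r}dr$ over $X$.
\end{proof}

So $\vp_t^{j,\ve}-nt\log t$ is concave in $t$. By Fatou's lemma, $\vp_t\in\cA_t$ unless $\vp_t\equiv-\infty$.

\begin{lem}\label{lower}
If $u\in\cB_t$, then for $0\le s\le t$,
\[
\vp^{j,\ve}_s\ge\Big(1-\frac st\Big)\vp_0+\frac st\,u+ns\log s-Cs .
\]
\end{lem}

\begin{proof}
Choose $c>0$ such that $\theta_t+dd^cu\ge c\omega$ and $[\theta_t-c\omega]$ is K\"ahler. Take smooth $(\theta_t-c\omega)$-psh functions $u^k\searrow u$. Given $j$, choose $k$ so large that $f=e^{(u^k-\vp^j)/t}$ satisfies $\|f\|_{L^p(\mu)}\le\|e^{(u-\vp_0)/t}\|_{L^p(\mu)}+1$. With $w,a$ from Theorem \ref{kol}, put
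\[
v_s=\Big(1-\frac st\Big)\vp^j+\frac st(u^k+w)+n\Big(s\log\frac st-s\Big)+s\log a .
\]
Then $\theta_s+dd^cv_s\ge\frac st(c\omega+dd^cw)$, so $(\theta_s+dd^cv_s)^n\ge(s/t)^naf\mu_\ve\ge e^{\dot v_s}\mu_\ve$. The maximum principle gives $v_s\le\vp^{j,\ve}_s$.
\end{proof}

The next lemma is the conical version of the maximality in \cite{GZ,DL}.

\begin{lem}\label{max}
If $v$ is a subsolution on $[s,s')$ and $v_s\le\vp_s$, then $v\le\vp$ on $[s,s')$.
\end{lem}

\begin{proof}
Fix $j,\ve$, and let $\omega'$ be the metric in \eqref{TC}. By Hartogs' lemma $M(t)=\sup_X(v_t-\vp_t^{j,\ve})$ is continuous, and $M(s)\le0$. It suffices to show that $M$ is locally nonincreasing on $(s,s')$.

Let $I,E$ be as in Definition \ref{def}, with $I$ compact, and scale $\rho_E$ so that $dd^c\rho_E\ge-\omega'$ on $I$. For $a>0$, the function $v-\vp^{j,\ve}+a\rho_E-2nat$ attains its maximum off $E$. At that point $\theta_t+dd^cv\le(1+a)\omega'$, so $\dot v\le\dot\vp^{j,\ve}+na$ because $\mu\ge\mu_\ve$. The maximum therefore occurs at the left endpoint of $I$. Now let $a\to0$.
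\end{proof}

To locate the end of the flow we use the principle, due to Darvas-Di Nezza-Lu \cite{DDL}, that a potential of positive mass dominates the potential of a K\"ahler current.

\begin{lem}\label{end}
If $\vp_s\not\equiv-\infty$, then $\cB_t\ne\emptyset$ for $0<t<s$.
\end{lem}

\begin{proof}
Write $f_j=\vp_t^{j,1/j}$. Concavity gives $\vp_t\not\equiv-\infty$ and $\dot\vp^{j,\ve}_t\ge\vp_s/(s-t)-C$. Hence $(\theta_t+dd^cf_j)^n\ge\sigma$ for a fixed nonzero measure $\sigma\ll dV$. Choose $\delta>0$ such that $[\theta_t-\delta\omega]$ is K\"ahler and $\int\theta_t^n-\int(\theta_t-\delta\omega)^n\le\sigma(X)/2$. By the Aubin-Yau theorem we can solve
\[
(\theta_t-\delta\omega+dd^ch_j)^n=e^{h_j-f_j}(\theta_t+dd^cf_j)^n .
\]
The maximum principle gives $h_j\le f_j$, and then integration gives $\int(1-e^{h_j-f_j})\,d\sigma\le\sigma(X)/2$. Since $f_j\ge\vp_t$, the numbers $\sup h_j$ cannot tend to $-\infty$. A subsequence thus converges to some $h\in\PSH(X,\theta_t-\delta\omega)$ with $h\le\vp_t$.

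For small $a>0$, the function $u=(1-a)h+a\vp_0$ satisfies $\theta_t+dd^cu\ge(1-a)\delta\omega+at\xi>0$. Also $u-\vp_0\le(1-a)(\vp_t-\vp_0)$ and $\vp_t\in\cA_t$. Hence $u\in\cB_t$.
\end{proof}

We now turn to the interior estimates. For use in Section \ref{co}, we prove them for a family of perturbed flows.

Fix $t_0\in(0,T^*)$, and take $\rho\in\cB_{t_0}$ from Lemma \ref{conv}. Choose an interval $I=[t_-,t_+]$ of length at most $1$, with $t_0$ in its interior, and constants $c,b>0$, such that $\theta_t\ge2c\omega$ on $[0,t_+]$ and
\begin{equation}\label{rho}
\rho\in\cB_t,\qquad\theta_t+dd^c\rho\ge2c\omega,\qquad b\theta_t\le\tfrac c2\omega\qquad(t\in I).
\end{equation}
Lemma \ref{lower} at the times $t_\pm$, together with concavity, gives $\vp^{j,\ve}\ge\rho-C$ on $I$. Comparison with $c\chi_\ve-Ct$ gives $\vp^{j,\ve}\ge-K_j$ on $I$, with constants $2\le K_j\nearrow\infty$ independent of $\ve$. Let $\rho_j$ be the regularized maximum of $\rho$ and $-K_j$. It is smooth, it decreases to $\rho$, and on $I$ we have
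\[
\rho_j\le0,\qquad\rho_j\le\vp^{j,\ve}+C,\qquad\theta_t+dd^c\rho_j\ge2c\omega .
\]
For $0\le\delta\le\frac12$, let $u=u^{\delta,j,\ve}$ be the smooth solution on $I$ of
\begin{equation}\label{pert}
\omega_u^n=e^{\dot u}\mu_\ve,\qquad\omega_u=\theta_t-\delta c\omega+dd^cu,\qquad u_{t_-}=(1-\delta)\vp^{j,\ve}_{t_-}+\delta\rho_j .
\end{equation}
For $\delta=0$ this is $\vp^{j,\ve}$. From now on $C$ is also independent of $\delta$.

The function $u$ is a subsolution of \eqref{TC}. By concavity of $\log\det$, the function
\[
(1-\delta)\vp^{j,\ve}+\delta\big(\rho_j+c\chi_\ve-C-C(t-t_-)\big)
\]
is a subsolution of \eqref{pert}. Hence
\begin{equation}\label{sand}
(1-\delta)\vp^{j,\ve}+\delta\rho_j-C\delta\le u\le\vp^{j,\ve}+C\delta,
\end{equation}
and in particular $\rho_j-C\le u\le C$. Put $U=u-(1+b)\rho_j+C$, with $C$ large. Using \eqref{rho}, we get
\begin{equation}\label{U}
1+b|\rho_j|\le U\le C(1+|\rho_j|),\qquad\Delta U\le n-c\tr\omega,\qquad\Delta(U-c\chi_\ve)\le n-c\tr\omega_\ve .
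\end{equation}

\begin{pro}\label{C2}
On every compact interval $J\subset(t_-,t_+)$,
\[
|\dot u|\le CU,\qquad e^{-CU}\omega_\ve\le\omega_u\le e^{CU}\omega_\ve .
\]
\end{pro}

\begin{proof}
By Lemma \ref{basic}, $\dot u$ lies between a forward and a backward difference quotient of $u$, up to a constant. This gives the first bound. Take $[t_1,t_2]\subset(t_-,t_+)$ containing $J$ in its interior, and put
\[
G=(t-t_1)\big(\log\tr_{\omega_\ve}\omega_u+2\Psi_\ve\big)-B(U-c\chi_\ve).
\]
By \eqref{AY} and \eqref{U},
\[
\Box G\le\log\tr_{\omega_\ve}\omega_u+(C-Bc)\tr\omega_\ve+CBU .
\]
We also have $\log\tr_{\omega_\ve}\omega_u\le\dot u+(n-1)\log\tr\omega_\ve+C$. So for large $B$, at a maximum of $G$ with $t>t_1$, we get $\tr\omega_\ve\le CU$ and then $\log\tr_{\omega_\ve}\omega_u\le C'U$, with $C'$ independent of $B$. Taking $B\ge C'$ gives $G\le C$, and the same bound holds if the maximum is at $t_1$. This bounds $\omega_u$ from above on $J$. The lower bound follows from $\omega_u^n\ge e^{-CU}\omega_\ve^n$.
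\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, except uniqueness]
On compact subsets of $\Omega_{t_0}$, the function $U$ is uniformly bounded. Proposition \ref{C2} and the Evans-Krylov and Schauder estimates then give uniform bounds on all derivatives of $u$, locally on $(t_-,t_+)\times(\Omega_{t_0}\setminus D)$. Take $\delta=0$ and pass to the limit. We find that $\vp$ solves \eqref{CC} on this set, that $\omega(t)$ is conical on $\Omega_{t_0}$, and that
\begin{equation}\label{lip}
|\vp_t-\vp_{t'}|\le C|t-t'|\,|\rho|\qquad(t,t'\in J).
\end{equation}
In particular $\dot\vp$ is locally integrable on $(0,T^*)\times X$. So \eqref{CK} holds in the sense of currents, with the Ricci form defined by the density of $\omega(t)^n$ on $\Omega_t$.

Lemma \ref{lower} and the inequality $\vp\le\vp^{j,1}$ show that $\vp_t\to\vp_0$ in $L^1$ as $t\to0$. Lemma \ref{lower}, applied at two times on either side of $t_0$, and concavity show that $\vp$ has minimal singularities. By Lemma \ref{max}, $\vp$ does not depend on the sequence $\vp^j$. Lemmas \ref{max} and \ref{end} exclude subsolutions on longer intervals.

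Suppose that $\lambda<T_{\max}$. For $t>\lambda$ the set $\cB_t$ contains smooth functions, so $T^*=T_{\max}$ and $\Omega_t=X$. Conversely, if $\Omega_t=X$ then $\rho$ is bounded, so $e^{-\vp_0/t}\in L^p(\mu)$ for some $p>1$, and $t>\lambda$.

Finally, if $x\in\Omega_t$, then $\vp_s$ is bounded near $x$ for $s$ near $t$. Conversely, suppose that $\nu(\vp_s,x)=0$ with $s<t$. Take $t'>\max(t,\lambda)$ and a smooth element of $\cB_{t'}$. By Lemma \ref{conv}, a convex combination of it with $\vp_s\in\cA_s$ lies in $\cB_t$, so $x\in\Omega_t$.
\end{proof}

\section{Uniqueness}\label{un}

In this section $\psi$ is a solution with minimal singularities on $[0,T')$, where $T'\le T^*$. By Lemma \ref{max}, $\psi\le\vp$. We first prove a comparison principle at positive times. As in \cite{DL,LZZ}, we then use a lower bound in terms of $\vp_0$ to reach $t=0$.

\begin{lem}\label{comp}
If $v$ is a subsolution on $[s,s')\subset(0,T')$ and $v_s\le\psi_s$, then $v\le\psi$.
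\end{lem}

\begin{proof}
By $L^1$ continuity it suffices to prove this on a short interval $J=[s,t_1]$. Lemma \ref{max} gives $v\le\vp$. Use \eqref{rho} with $t_0=s$, and let $E\supset Z_s\cup D$ be an analytic set off which $\psi$ is smooth for times near $s$. Scale $\rho_E$ so that $dd^c\rho_E\ge-\frac c2\omega$. For $0<a<1$ put
\[
\beta=(1+b)\rho+c\chi_0+\rho_E,\qquad G=(1-a)v+a\beta-\psi .
\]
Then $\theta_t+dd^c\beta\ge c\omega_\gamma$ on $J$.

For $t'\in J$, the function $w=(1-a)\vp_{t'}+a\rho$ lies in $\cB_{t'}$. For $t$ near $t'$, we have $|\vp_t-\vp_{t'}|\le ab|\rho|$ by \eqref{lip}, and therefore
\[
(1-a)v_t+a(1+b)\rho\le w\le\psi_t+C_a .
\]
Covering $J$ by finitely many such neighborhoods gives $G\le C_a+a\rho_E$. So $G$ tends to $-\infty$ along $E$, uniformly in $t$. Off $E$ it is upper semicontinuous. Hence, with $C$ independent of $a$,
\[
\limsup_{t'\searrow s}\ \sup_{X\setminus E}G_{t'}\le\sup_{X\setminus E}G_s\le a\sup_{X\setminus E}(\beta-\psi_s)\le Ca .
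\]

Fix $t'>s$. On $[t',t_1]$, the function $v$ is smooth off an analytic set $E'$. For small $a'>0$, consider a maximum point of $G+a'\rho_{E'}-C_1at$. There
\[
\theta_t+dd^c\psi\ge(1-a)(\theta_t+dd^cv)+a\,\tfrac c2\omega_\gamma,
\]
so $\dot\psi\ge(1-a)\dot v-Ca$ by concavity of $\log\det$. If $C_1>C$, the maximum must occur at time $t'$. Letting $a'\to0$ and then $t'\to s$ gives $G\le Ca$ on $J$. Now let $a\to0$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{A}]
Fix $0<r<t_1<T'$ and $0<a<1$. The family
\[
(1-a)\psi_r+a\psi_{r+(t-r)/a}+n(t-r)\log a
\]
is a subsolution which equals $\psi_r$ at $t=r$. Apply Lemma \ref{comp} at $t=r+a(t_1-r)$, and let $r\to0$. This gives
\[
\psi_{at_1}\ge(1-a)\vp_0+a\psi_{t_1}+nat_1\log a .
\]
Next put $v_{at_1+t}=(1-a)\vp_t+a\psi_{t_1+t}+nat_1\log a$ for $0\le t<T'-t_1$. This is a subsolution, and $v_{at_1}\le\psi_{at_1}$. So $v\le\psi$ by Lemma \ref{comp}. Letting $a\to0$ gives $\vp_t\le\psi_t$ for $t<T'-t_1$. As $t_1$ is arbitrary, $\psi=\vp$.
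\end{proof}

\section{Lelong numbers}\label{le}

In this section we prove Theorem \ref{B}. We need a relative form of the valuative criterion of integrability of \cite{BFJ,BBJ}, and we include its short proof.

\begin{lem}\label{val}
Let $u,v$ be quasi-psh and $t>0$.
\begin{enumerate}
\item If $e^{(u-v)/t}\in L^1(\mu)$, then $\nu_F(u)\ge\nu_F(v)-tA(F)$ for all $F$.
\item If $\nu_F(u)\ge\nu_F(v)-sA(F)$ for all $F$ and some $s\in(0,t)$, then $e^{(u-v)/t}\in L^p(\mu)$ for some $p>1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work near a very general point of $F=\{z_1=0\}$. By Siu's theorem, $u=\nu_F(u)\log|z_1|^2+u'$, where $u'$ has zero Lelong number at that point. Also $v\le\nu_F(v)\log|z_1|^2+C$. So $|z_1|^{2k}e^{u'/t}$ is integrable, where $k=(\nu_F(u)-\nu_F(v))/t+A(F)-1$. By Skoda's theorem and H\"older's inequality, $|z_1|^{2kq}$ is integrable for every $q\in(0,1)$. Hence $k\ge-1$.

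(2) Let $u_m,v_m$ be given by Theorem \ref{dem}, and fix $s'\in(s,t)$. For large $m$ we have $e^{(u_m-u)/(s'-s)}\in L^1(\mu)$. So (1) and $v_m\ge v$ give $\nu_F(u_m)\ge\nu_F(v_m)-s'A(F)$ for all $F$. Computing on a common log resolution of $u_m,v_m$ and $D$, we find $e^{(u_m-v_m)/t}\in L^q(\mu)$ for all $q<t/s'$. Since $u-v\le(u_m-v_m)+(v_m-v)$, H\"older's inequality finishes the proof for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $\vp_t\in\cA_t$, it satisfies the constraints by Lemma \ref{val}(1). Let $u$ be any competitor and take $\rho\in\cB_t$. Then $\rho\in\cB_s$ for some $s<t$, so $\nu_{F'}(\rho)\ge\nu_{F'}(\vp_0)-sA(F')$ for all $F'$. By Lemma \ref{val}(2), $(1-a)u+a\rho\in\cB_t$ for $0<a<1$. Lemma \ref{lower} now gives $\nu_F(\vp_t)\le(1-a)\nu_F(u)+a\nu_F(\rho)$. Let $a\to0$.
\end{proof}

\section{Completeness}\label{co}

In this section we prove Theorem \ref{C}, starting with the Harnack inequality. Its proof follows Moser's plan \cite{Mos} of estimating the logarithm of a supersolution. The volume doubling used there is replaced by a dual form of the Fisher information bound of Perelman \cite{Per}; see also Bamler \cite{Bam}.

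Let $\omega'(t)$, $0\le t\le\tau\le1$, be a smooth K\"ahler solution on $X$ of $\partial_t\omega'=-\Ric(\omega')+\alpha$, where $\alpha$ is a fixed closed form. Put $S=-\tr\partial_t\omega'$. If $\Box h=0$, the standard computations give
\begin{equation}\label{evol}
\Box S=|\partial_t\omega'|^2,\qquad\Box\Delta h=-\langle\partial_t\omega',dd^ch\rangle,\qquad\Box|\nabla h|^2\le-|dd^ch|^2-\alpha(\nabla h,\overline{\nabla h}).
\end{equation}
Let $P_{r,t}$ be the heat propagator from time $r$ to time $t$. Thus $f\mapsto P_{r,t}f(x)$ is a probability measure, and $\frac{d}{dr}P_{r,t}f_r=P_{r,t}(\Box f)_r$.

\begin{pro}\label{harnack}
Let $U\ge1$ and $V$ be smooth on $[0,\tau]\times X$, let $\kappa\ge0$ be smooth on $X$, and let $C_0,K>0$. Assume that
\begin{gather}
S\ge-C_0,\qquad\Delta U\le C_0U,\qquad|\partial_tU|\le C_0U,\qquad V\le U,\qquad\Box V\le C_0,\label{h1}\\
\alpha\ge-(C_0+\kappa)\omega',\qquad\kappa\le K,\qquad|\nabla U|^2\le K,\qquad\int_0^tP_{r,t}\kappa\,dr\le\frac{e^{-C_0-K}}K.\label{h2}
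\end{gather}
Then $V(\tau,x)\le C\,U(\tau,x_0)\,e^{Cd_\tau(x_0,x)}$ for all $x,x_0\in X$, where $C$ depends only on $n,\tau,C_0$.
\end{pro}

The function $\kappa$ accounts for the approximation of the cone. It is essential that $C$ does not depend on $K$.

\begin{proof}
Put $g=\log U$, so that $\Delta g+|\nabla g|^2\le C_0$ and $|\partial_tg|\le C_0$.

\emph{Step 1.} We claim that for $0\le r_0<t\le\tau$,
\begin{equation}\label{fisher}
P_{r_0,t}(-\Delta g_{r_0})\le\frac C{t-r_0},\qquad|\nabla P_{r_0,t}g_{r_0}|^2\le\frac C{t-r_0}.
\end{equation}
Let $h_r=P_{r_0,r}g_{r_0}$. By \eqref{evol} and \eqref{h2}, $|\nabla h|^2\le Ke^{C_0+K}$. Fix $x$, write $Pf=P_{r,t}f_r(x)$, and define functions of $r\in[r_0,t]$ by
\[
p=P(-\Delta h),\qquad q=P|\nabla h|^2,\qquad\sigma=PS,\qquad E=P(\kappa|\nabla h|^2).
\]
Then $\int_{r_0}^tE\,dr\le1$ by \eqref{h2}. Put
\[
\ell=\frac p{q+1},\qquad Y=\frac{p^2}{q+1}+\sigma+C_0=\ell p+\sigma+C_0 .
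\]
Since $\sigma\ge-C_0$, we have $Y\ge\ell^2(q+1)$. By \eqref{evol},
\[
Y'=2\ell p'-\ell^2q'+\sigma'\ge P\,|\partial_t\omega'+\ell\,dd^ch|^2-\ell^2(C_0q+E).
\]
The trace of the form on the right has mean $-\sigma-\ell p=C_0-Y$. The Cauchy-Schwarz inequality gives
\[
Y'\ge\frac{(Y-C_0)^2}n-(C_0+E)Y\ge\frac{Y^2}n-(3C_0+E)Y .
\]
Thus $\tilde Y=Y\exp\int_{r_0}^r(3C_0+E)$ satisfies $\tilde Y'\ge\tilde Y^2/C$. As it is finite on $[r_0,t]$, we get $Y(r_0)\le C/(t-r_0)$.

At $r=r_0$ we therefore have $p^2\le C(q+1)/(t-r_0)$, and also $q\le p+C_0$. So $p(r_0)$ and $q(r_0)$ are at most $C/(t-r_0)$. Finally $q'\le C_0q+E$ gives $|\nabla h|^2(t,x)=q(t)\le e^{C_0}(q(r_0)+1)$. This proves \eqref{fisher}.

\emph{Step 2.} Let $m_t=P_{0,t}g_0\ge0$ and $y=g-m+2C_0t$. Since $\Box g\ge-2C_0$, we have $y\ge0$. Put $r=t/2$. By \eqref{fisher},
\begin{equation}\label{mean}
P_{r,t}y_r=\int_0^rP_{r',t}(\partial_tg-\Delta g+2C_0)\,dr'\le C .
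\end{equation}
Also $\Box e^{2m}=-4|\nabla m|^2e^{2m}\ge-Ct^{-1}e^{2m}$. Integrating over $[t/2,t]$ gives
\begin{equation}\label{expm}
P_{r,t}e^{2m_r}\le Ce^{2m_t}.
\end{equation}

\emph{Step 3.} Let $\Lambda=\max tVe^{-m}\ge0$. If $\Lambda>0$, it is attained at some $(t,x)$ with $t>0$. Put $r=t/2$ and let $L>0$. On $\{y_r\le L\}$ we have $V_r\le U_r\le e^Le^{m_r}$. The complement has measure at most $C/L$ for $P_{r,t}(\cdot)(x)$, by \eqref{mean}, and there $V_r\le(\Lambda/r)e^{m_r}$. By \eqref{expm} and the Cauchy-Schwarz inequality,
\[
V(t,x)\le P_{r,t}V_r(x)+C_0\le C\Big(e^L+\frac\Lambda{t\sqrt L}\Big)e^{m(t,x)} .
\]
So $\Lambda\le Ce^L+C\Lambda/\sqrt L$, and a large fixed $L$ gives $\Lambda\le C$. At time $\tau$ we thus have $V\le Ce^m$, $|\nabla m|\le C$ and $m\le\log U+2C_0$. The proposition follows.
\end{proof}

We apply this to the flows \eqref{pert}. In case (b) of Theorem \ref{C}, we choose $\vp^j$ so that $\omega+dd^c\vp^j\ge\frac12\delta_0\omega$.

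\begin{lem}\label{local}
Assume \textup{(a)} or \textup{(b)} at the time $t_0$, and fix $x_0\in\Omega_{t_0}\setminus D$. For each $R$ there is $C_R$, independent of $\delta,j,\ve$, with the following property. If $\ve\le\ve(j)$, then on the $\omega_u(t_0)$-ball $B_u(x_0,R)\subset X$,
\[
u_{t_0}\ge-C_R,\qquad\omega_u(t_0)\le C_R\,\omega_\ve .
\]
\end{lem}

\begin{proof}
Fix $t_1\in(t_-,t_0)$. We check the hypotheses of Proposition \ref{harnack} on $[t_1,t_0]$, with $\alpha=\alpha_\ve$. We have $S=-\ddot u\ge-C$ by Lemma \ref{basic}. The conditions on $U$ in \eqref{h1} follow from \eqref{U} and Proposition \ref{C2}. Put $H=(t-t_0)\dot u-u-nt+c\chi_\ve$. Then
\[
\Box H=-\tr(\theta_{t_0}-\delta c\omega+c\,dd^c\chi_\ve)\le-c\tr\omega_\ve .
\]
By \eqref{AY}, for a large fixed $B$, both $H$ and $\log\tr_{\omega_\ve}\omega_u+2\Psi_\ve+BH$ satisfy $\Box V\le0$. By Proposition \ref{C2}, both are at most $CU$. At time $t_0$ we have $H=-u+O(1)\ge-C$, and $U(t_0,x_0)\le C$. So the lemma follows once \eqref{h2} is verified.

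We first show that $\eta\ge-C_0\omega_u$. This is clear in case (a). In case (b), we have $\alpha_\ve\ge-C\omega$, so the parabolic Schwarz lemma gives $\Box\log\tr\omega\le C_1\tr\omega$ along \eqref{TC} and \eqref{pert}. Hence $(\max_X\tr\omega)^{-1}$ decreases at rate at most $C_1$. It starts at a value at least $\delta_0/2n$, and loses at most a factor $2$ when we pass to \eqref{pert} at time $t_-$. So it stays above $\delta_0/8n$ for $t\le c_0\delta_0$, where $c_0=1/(8nC_1)$.

Let $K$ denote constants which depend on $j$, but not on $\delta$ or $\ve$. Since $U\le K$, Proposition \ref{C2} gives $K^{-1}\omega_\ve\le\omega_u\le K\omega_\ve$ and $|\Box U|\le K$ on an interval slightly larger than $[t_1,t_0]$. By \eqref{alpha}, $\alpha_\ve\ge-(C_0+\kappa)\omega_u$ with $\kappa=Kk_\ve$. The maximum principle for $(t-r)|\nabla h|^2+Kh^2$, where $h=P_{r,t}f$, gives $|\nabla P_{r,t}f|\le K(t-r)^{-1/2}\sup|f|$. Duhamel's formula then gives $|\nabla U|^2\le K$ on $[t_1,t_0]$.

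It remains to show that $\int_{t_1}^tP_{r,t}k_\ve\,dr\to0$ uniformly as $\ve\to0$. The functions $k_\ve$ are uniformly bounded and tend to $0$ off $D$. So we can choose $N_\ve\to\infty$ such that $f=(N_\ve k_\ve)^n$ is bounded in $L^2(\mu)$. Let $w$ be given by Theorem \ref{kol} with $c=1$. Since $\omega_u^n\le K\mu_\ve$, the inequality of arithmetic and geometric means gives $N_\ve k_\ve\le K(\tr\omega+\Delta w)\le K(K-\Box w)$. As $w$ is uniformly bounded, the integral is at most $K/N_\ve$.
\end{proof}

\begin{proof}[Proof of completeness in Theorem \ref{C}]
Write $t_0$ for the given time. Let $x_k\in\Omega_{t_0}\setminus D$ be points at $\omega(t_0)$-distance less than $R$ from $x_0$, and suppose that $x_k\to x$ in $X$. It suffices to show that $x\in\Omega_{t_0}$.

Since $\omega_\ve\le C\omega_\gamma$, there is a neighborhood $W$ of $x$ whose $\omega_\ve$-diameter is less than $C_{R+1}^{-1/2}$ for all $\ve$. Fix $k$ with $x_k\in W$. By \eqref{sand} and the interior estimates, $\omega_u(t_0)\to\omega(t_0)$ locally smoothly on $\Omega_{t_0}\setminus D$ as $(\delta,1/j,\ve)\to0$. So we can fix $\delta>0$ such that $x_k\in B_u(x_0,R)$ for all large $j$ and small $\ve$.

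By Lemma \ref{local}, a path from $x_k$ of $\omega_\ve$-length less than $C_{R+1}^{-1/2}$ cannot leave $B_u(x_0,R+1)$. Hence $W\subset B_u(x_0,R+1)$, and $u_{t_0}\ge-C_{R+1}$ on $W$. The decreasing limit $u^\delta=\lim_j\lim_\ve u^{\delta,j,\ve}$ therefore satisfies $\nu(u^\delta_{t_0},x)=0$.

On the other hand, $\theta_{t_0}+dd^cu^\delta_{t_0}\ge\delta c\omega$. By Lemma \ref{basic} and Fatou's lemma,
\[
e^{(u^\delta_{t_0}-u^\delta_{t_-})/(t_0-t_-)}\in L^1(\mu).
\]
By Lemma \ref{conv}, $u^\delta_{t_-}=(1-\delta)\vp_{t_-}+\delta\rho\in\cB_{t_-}$. H\"older's inequality now gives $u_{t_0}^\delta\in\cB_{t_0}$. Thus $x\in\Omega_{t_0}$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{C}]
Let $\eta\ge0$ and $D=\emptyset$. Let $\psi$ be a solution with $\psi_0=\vp_0$ such that $\omega'=\theta_t+dd^c\psi_t$ is complete on each slice $M_t$ of the regular set. By Theorem \ref{A}, it suffices to show that $\psi$ has minimal singularities. A very general point of $X$ belongs to every $M_t$. Fix such a point $x_0$, and put $d=d_t(x_0,\cdot)$.

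We first show that $\ddot\psi\le n/t$, by the argument of B.-L. Chen \cite{Chen}. Fix a compact interval $[r,t_1]$ of positive times. The sets $\{d\le R\}$ over this interval are compact in the regular set, because the closed balls in each slice are compact and $\omega'$ is continuous. By \cite[Lemma 8.3(a)]{Per}, $\Box d\ge-C$ in the barrier sense outside a small ball around $x_0$, where $C$ depends only on the curvature in that ball. This lemma remains valid here, since $\eta\ge0$ only increases $\partial_td$.

Let $\zeta$ be a standard nonincreasing cutoff function of $d/R$, so that $\Box\zeta+2|\nabla\zeta|^2/\zeta\le C/R$ for large $R$. Recall that $\Box\ddot\psi\le-\ddot\psi^2/n$. At a positive maximum of $Q=(t-r)\zeta\ddot\psi$, we get $0\le Q-Q^2/n+CQ/R$. Letting $R\to\infty$ and $r\to0$ gives $\ddot\psi\le n/t$. Integrating in time, we obtain
\begin{equation}\label{ell}
\omega'^n\le e^{n+(\psi_t-\vp_0)/t}\mu\qquad\text{almost everywhere.}
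\end{equation}

Now let $u\in\cB_{t_0}$. For $t$ near $t_0$ we have $\theta_t+dd^cu\ge c\omega$, and $f=e^{(u-\vp_0)/t}$ is uniformly bounded in $L^p$ for some $p>1$. Apply Theorem \ref{kol} to smooth approximations of $f$, and let $w$ be an $L^1$ limit of the solutions, so that $-C\le w\le0$. The inequality of arithmetic and geometric means passes to the limit. With \eqref{ell}, it shows that $W=u+w-\psi_t$ satisfies
\[
\Delta W\ge C^{-1}e^{W/nt}-n
\]
on $M_t$, in the sense of distributions. By Kato's inequality, $y=\max(W-C',0)$ satisfies $\Delta y\ge y^2$ for a constant $C'$ independent of $t$. The function $y$ is locally bounded and subharmonic, so we may test with $\zeta^6y$. By H\"older's inequality,
\[
\int\zeta^6y^3\,\omega'^n\le C\int|\nabla\zeta|^6\,\omega'^n\le CR^{-6}\int_{M_t}\omega'^n\le CR^{-6}\int_X\theta_t^n .
\]
Letting $R\to\infty$ gives $y=0$. Hence $\psi_t\ge u-C$ for $t$ near $t_0$, as required.
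\end{proof}

\end{document}
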